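\documentclass[preprint]{elsarticle}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}

\title{Short proofs for interval edge-colorings of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper edge-coloring onto the colors $1,\ldots,t$ is an \textit{interval $t$-coloring} if the colors at every vertex are consecutive. Let $W(K_{2n})$ be the largest $t$ for which $K_{2n}$ has such a coloring. Khachatrian and Petrosyan bounded $W(K_{2n})$ from both sides and found it for $n\le 12$. Recently Lin found it for every $n$.

We give a short proof of the bounds and values of Khachatrian and Petrosyan, using no outside result except Petersen's 2-factor theorem. One greedy packing argument then yields Lin's formula as well.
\end{abstract}
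\end{frontmatter}

\section{Introduction}

We write $[a,b]$ for the set of integers from $a$ to $b$, and $x^+$ for $\max\{x,0\}$. Multigraphs may have loops, and a loop adds $2$ to the degree. An \textit{$r$-factor} is an $r$-regular spanning subgraph, and an \textit{$r$-factorization} is a partition of the edges into $r$-factors. Petersen's theorem \cite{Petersen} states that every regular multigraph of even degree has a 2-factorization. By $2K_n$ we mean the multigraph on $[0,n-1]$ with two edges between any two distinct vertices.

An \textit{interval $t$-coloring} of a graph $G$ is a proper edge-coloring onto $[1,t]$ in which the colors at each vertex are consecutive. The largest possible $t$ is denoted by $W(G)$. The notion is due to Asratian and Kamalian \cite{AK}. A general bound of Giaro, Kubale and Ma\l afiejski \cite{GKM} gives $W(K_{2n})\le 4n-4$ for $n\ge2$. In the other direction, Petrosyan \cite{P} proved that $W(K_{2n})\ge 4n-2-p-q$ when $n=p2^q$ with $p$ odd. Khachatrian and Petrosyan improved both bounds. We collect their main results in one statement.

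\begin{theorem}[\cite{KP}]\label{tKP}
Let $m$ and $n$ be positive integers.
\begin{enumerate}
\item[(a)] $W(K_{2mn})\ge W(K_{2m})+W(K_{2n})+4(m-1)(n-1)-1$.
\item[(b)] $W(K_{2n})\ge\lfloor 3.5n\rfloor-3$ for $n\ge2$.
\item[(c)] If $n=\prod_i p_i^{\alpha_i}$, where $p_1<p_2<\cdots$ are all the primes, then
\[
W(K_{2n})\ge 4n-3-\alpha_1-2\alpha_2-3\alpha_3-4\alpha_4-4\alpha_5-\tfrac12\sum_{i\ge6}\alpha_i(p_i+1).
\]
\item[(d)] $W(K_{2n})$ is at most $4n-5$ for $n\ge3$, at most $4n-6$ for $n\ge5$, and at most $4n-7$ for $n\ge9$.
\item[(e)] Equality holds in (c) for $n\le12$ and for $n=16$.
\end{enumerate}
\end{theorem}

In particular $W(K_{22})=37$, whereas a conjecture of Petrosyan (see \cite{KP}) predicted $36$. The remaining values were recently determined by Lin. Put
\[
D(n)=\begin{cases}\log_2 n&\text{if $n$ is a power of $2$,}\\ \lceil\log_2(4n/3)\rceil&\text{otherwise.}\end{cases}
\]

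\begin{theorem}[\cite{Lin}]\label{tLin}
$W(K_{2n})=4n-3-D(n)$ for every positive integer $n$.
\end{theorem}

Our aim is to simplify the proofs of these theorems. Section 2 reduces the problem to finding 2-factors of $2K_n$, by arguments that appear in \cite{KP,Lin}. Section 3 proves the lower bounds of Theorem \ref{tKP}. There the product construction of \cite{KP} becomes one congruence, with no auxiliary graph or parity cases, and one line of cycles replaces the explicit coloring of the $231$ edges of $K_{22}$. Section 4 completes the proof of Theorem \ref{tKP} by iterating a single inequality, in place of the saturation lemmas, table and case analysis of \cite{KP}.

Section 5 is not needed for Theorem \ref{tKP} and does not use Section 3. It proves Theorem \ref{tLin}. Lin's construction rounds a convex potential, verifies five properties of the result, and runs a two-pass directed scan with two capacity pools and a pre-payment rule. We keep its overall plan, but let certain pairs of vertices share their edges until the end. This allows a plain greedy rule to do the work.

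\section{From interval colorings to 2-factors}

Throughout we use
\[
\delta(n)=4n-3-W(K_{2n}).
\]
Vertex sets are linearly ordered. A factor of a multigraph on $N$ vertices is \textit{split at $c$}, where $0<c<N$, if none of its edges joins the first $c$ vertices to the others. We call $c$ a \textit{cut} of the factor. The first lemma is the equivalence theorem of \cite{KP}, proved as in \cite[Lemma 4.1]{Lin}.

\begin{lemma}\label{lEquiv}
The least number of non-split factors in a 1-factorization of $K_{2n}$ is $\delta(n)+1$.
\end{lemma}

\begin{proof}
We show that, for $\sigma\ge0$, an interval $(2n-1+\sigma)$-coloring exists if and only if some 1-factorization has at least $\sigma$ split factors.

Let $F_1,\ldots,F_{2n-1}$ be a 1-factorization whose first $\sigma$ factors have cuts $c_1\le\cdots\le c_\sigma$. Give $F_i$ the color $i$, except that for $i\le\sigma$ its edges beyond the cut get $i+2n-1$. A vertex lying beyond exactly $j$ of the cuts sees the colors $[j+1,j+2n-1]$, and all colors occur.

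Conversely, take an interval $(2n-1+\sigma)$-coloring and order the vertices by their least color. Reducing the colors modulo $2n-1$ gives a 1-factorization. The first and last vertices have least colors $1$ and $\sigma+1$ and are adjacent if $\sigma>0$, so $\sigma<2n-1$. For $i\in[1,\sigma]$, the vertices with least color at most $i$ see $i$, and the others see $i+2n-1$. Hence the $i$-th factor is split.
\end{proof}

The next lemma is the simplest case of the detachment method of Hilton \cite{Hilton} and Nash-Williams \cite{NW}. Detachment was applied to the present problem in \cite[Lemma 4.2]{Lin}.

\begin{lemma}\label{lHalve}
Suppose a vertex $v$ of an edge-colored multigraph has even degree in each color and an even number of edges to each other vertex. Then $v$ can be divided into two vertices so that each gets half of the degree in every color and half of the edges to every other vertex, and every loop at $v$ becomes an edge between the two.
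\end{lemma}

\begin{proof}
Pair up the edge-ends at $v$ in two ways. In the first pairing, partners have the same color. In the second, they lead to the same neighbor or are the two ends of a loop. The union of two perfect matchings is bipartite. Give one side to each new vertex.
\end{proof}

\begin{lemma}\label{lLift}
If $2K_n$ has $n-1-k$ edge-disjoint split 2-factors, then $\delta(n)\le k$.
\end{lemma}

\begin{proof}
Complete them to a 2-factorization by Petersen's theorem. Then add $n$ new 2-factors $P_0,\ldots,P_{n-1}$, where $P_c$ has, for each vertex $x$, an edge from $x$ to $(c-1-x)\bmod n$. (These are the reflections used in \cite{KP,Lin}.) For $c\ge1$ the factor $P_c$ is split at $c$. We now have four edges between any two vertices and one loop at each vertex, partitioned into 2-factors of which at most $k+1$ are non-split.

Regard the factors as colors and apply Lemma \ref{lHalve} to each of the $n$ vertices, keeping its two halves consecutive in the order. The result is a 1-factorization of $K_{2n}$ with at most $k+1$ non-split factors, and Lemma \ref{lEquiv} applies.
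\end{proof}

\section{Lower bounds}

\begin{lemma}\label{lProduct}
$\delta(mn)\le\delta(m)+\delta(n)$.
\end{lemma}

\begin{proof}
Take 1-factorizations $\mathfrak F$ of $K_{2n}$ and $\mathfrak F'$ of $K_{2m}$ that are optimal in Lemma \ref{lEquiv}. Let $V=V(K_{2n})$, and let $K_{2mn}$ have the vertex set $[0,m-1]\times V$, ordered lexicographically. Let $M\in\mathfrak F$ be the factor that joins the first vertex of $V$ to the last. It is non-split.

For $F\in\mathfrak F\setminus\{M\}$, let $L_F$ be the set of vertices before a cut of $F$, with $L_F=\emptyset$ if $F$ is non-split. For $j\in[0,m-1]$, form a 1-factor of $K_{2mn}$ by joining $(p,x)$ to $(q,y)$ whenever $xy\in F$ and
\[
p+q\equiv\begin{cases}j&\text{if }x,y\in L_F,\\ j-1&\text{if }x,y\notin L_F\end{cases}\pmod m.
\]
No edge of this factor leaves the initial segment $([0,j-1]\times V)\cup(\{j\}\times L_F)$. So it is split unless $j=0$ and $L_F=\emptyset$, which happens $\delta(n)$ times.

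These factors are edge-disjoint, and the unused edges form the $n$ cliques $[0,m-1]\times\{x,y\}$ with $xy\in M$. Copy $\mathfrak F'$ onto each clique, preserving the order, and unite the $n$ copies of each factor. A cut $2c$ becomes a cut $2cn$, so this adds at most $\delta(m)+1$ non-split factors. Now apply Lemma \ref{lEquiv}.
\end{proof}

\begin{lemma}\label{lBase}
$\delta(n)\le\lceil n/2\rceil$ for $n\ge2$, and $\delta(11)\le4$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lLift} for both claims. Take 2-factorizations of the subgraphs of $2K_n$ induced by the first $\lfloor n/2\rfloor$ and the last $\lceil n/2\rceil$ vertices. Pairing their factors gives $\lfloor n/2\rfloor-1=n-1-\lceil n/2\rceil$ split 2-factors.

For $n=11$, consider the following six unions of cycles, where $(xy)$ is a double edge:
\[
(01),\quad(02)(13),\quad(03)(12),\quad(05)(16)(234),\quad(06)(14)(235),\quad(08)(17)(26)(345).
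\]
They span the first $2,4,4,7,7,9$ vertices; these sizes are read off from the coloring of $K_{22}$ in \cite{KP}. No pair $xy$ is used more than twice, and every pair used has $x+y\le9$. Their mirror images under $x\mapsto10-x$ therefore use only pairs with $x+y\ge11$. Uniting the $i$-th graph with the mirror image of the $(7-i)$-th gives six edge-disjoint split 2-factors of $2K_{11}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tKP}(a)--(c)]
Part (a) restates Lemma \ref{lProduct}, and (b) restates the first claim of Lemma \ref{lBase}. For (c), Lemma \ref{lProduct} gives $\delta(n)\le\sum_i\alpha_i\delta(p_i)$. By Lemma \ref{lBase}, $\delta(p)$ is at most $1,2,3,4,4$ for $p=2,3,5,7,11$, and at most $(p+1)/2$ for every larger prime.
\end{proof}

\section{Upper bounds}

We count the edges among the first and the last $2k$ vertices, as in \cite{KP}. The function $h$ below is a symmetric form of the potential in \cite{Lin}, and the series it leads to is Lin's bound $n\mathcal T(1/n)$, where $\mathcal T$ is the Takagi function. Lin treats all graphs, using Boros's inequality and a comparison principle. For complete graphs direct iteration is enough.

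\begin{lemma}\label{lUpper}
$\delta(n)\ge D(n)$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. By Lemma \ref{lEquiv}, $K_{2n}$ has $\sigma=2n-2-\delta(n)$ edge-disjoint split 1-factors. Their cuts are even, say $2c_1,\ldots,2c_\sigma$. For $k\in[0,n]$ put
\[
h(k)=2k(n-k)-\sum_{i=1}^{\sigma}\min\{k,n-k,c_i,n-c_i\}.
\]
Then $h(1)=\delta(n)$ and $h(k)=h(n-k)$. Note that the $i$-th summand equals $\min\{k,c_i\}+\min\{k,n-c_i\}-k$.

Let $k\le n/2$. A 1-factor split at $2c$ has $c$ edges before the cut, and at most $(2c-2k)^+$ of them have an end outside the first $2k$ vertices. So it has at least $2\min\{k,c\}-\min\{2k,c\}$ edges among the first $2k$ vertices. The same holds for the last $2k$ vertices, with $n-c$ in place of $c$. Each of these two sets spans $k(2k-1)$ edges, so
\[
2h(k)-h(2k)\ge4k^2-2k(2k-1)=2k.
\]
Let $k_i$ be the distance from $2^i$ to the nearest multiple of $n$. Then $k_0=1$ and $k_{i+1}=\min\{2k_i,n-2k_i\}$, so $h(k_i)\ge k_i+\frac12h(k_{i+1})$. As $h$ is bounded,
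\[
\delta(n)\ge\sum_{i\ge0}2^{-i}k_i.
\]

Let $2^j\le n<2^{j+1}$. The first $j$ terms equal $1$, which settles the case $n=2^j$. For any other $n$ all terms are positive, so the integer $\delta(n)$ is at least $j+1$. This settles the case $n\le3\cdot2^{j-1}$.

In the remaining case $k_j=n-2^j>n/3$. Put $\psi(k)=\min\{2k,n-k\}$. While $k_i\ge n/4$ we have $k_{i+1}=n-2k_i$, so $\psi(k_i)=k_i+\frac12\psi(k_{i+1})$ and the distance from $n/3$ doubles. Hence there is a first $l>j$ with $k_l<n/4$, and for it $\psi(k_l)=k_l+\frac12k_{l+1}$. The terms with $j\le i\le l+1$ therefore add up to $2^{-j}\psi(k_j)=1$. The later terms are positive, so $\delta(n)\ge j+2=D(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tKP}(d),(e)]
Part (d) follows from $\delta(n)\ge\lceil\log_2n\rceil$. For $n=1,\ldots,12$ and $n=16$, both $D(n)$ and the upper bound on $\delta(n)$ given by (c) take the values $0,1,2,2,3,3,4,3,4,4,4,4$ and $4$. This proves (e).
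\end{proof}

\section{All exact values}

Call an edge $xy$ of $2K_n$ \textit{left} if $x+y\le n-2$, and \textit{right} if $x+y\ge n$. We build the part of each factor before its cut from left edges, and the rest from right edges. This plan, the dyadic pattern of cut multiplicities $0,1,2$, and the use of a left-to-right scan are those of Lin \cite{Lin}. The simplification comes from scanning by the blocks defined below.

A \textit{$k$-division} is a partition of $[1,n-2]$ into consecutive intervals $A_1,Z_1,A_2,\ldots,Z_{k-2},A_{k-1}$ with the following properties.
\begin{itemize}
\item Each $A_i$, which may be empty, has at least $|A_i|$ vertices of $[0,n-1]$ on each side.
\item Each $Z_i$ has positive even size and at least $|Z_i|-1$ vertices of $[0,n-1]$ on each side.
\end{itemize}

\begin{lemma}\label{lDivision}
For every odd $n\ge3$ there is a $D(n)$-division.
\end{lemma}

\begin{proof}
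For $n=3,5,7$ take the sizes $(1)$, $(0,2,1)$, $(0,2,1,2,0)$. Otherwise write $n=2T+u$ with $T=2^j\ge4$ and $0<u<2T$. Take the sizes
\[
1,2,4,\ldots,T/2,\quad *\ ,\quad T/2,\ldots,4,2,1,
\]
where $*$ stands for the single size $u$ if $u<T$, and for the three sizes $T/2,\,u-T,\,T/2$ if $u>T$. This gives $2D(n)-3$ intervals, each with at least its own size in vertices on each side. Only the first, last and middle sizes are odd. If the middle interval is some $Z_i$, move the last vertex of $A_i$ into it. It then has even size at most $T$, with at least $T-1$ vertices on each side.
\end{proof}

Fix a $k$-division and break each $Z_i$ into \textit{pairs} of consecutive vertices. These pairs and the remaining single vertices of $[0,n-1]$ are the \textit{blocks}. Let $d$ take the value $i$ on $A_i$ and the values $i,i+1$, in this order, on each pair of $Z_i$. Also let $d(0)=0$ and $d(n-1+j)=k+j$ for $j\ge0$. The number of 2-factors with cut $c$ will be
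\[
r_c=1+d(c-1)-d(c)\in\{0,1,2\}\qquad(c\ge1).
\]
Thus $\sum_cr_c=n-1-k$, and $r_c=0$ if $\{c-1,c\}$ is a pair. Since $d<k$ on $[0,n-2]$,
\begin{equation}\label{eTail}
\sum_{c>x}r_c\le(n-2-x)^+\qquad(x\ge0).
\end{equation}
Let $B=[s,s+w-1]$ be a block, so $w\in\{1,2\}$. For $y\ge s$ we have $d(y)\ge d(s)$, that is,
\begin{equation}\label{eR}
R(y):=\sum_{s<c\le y}r_c\le y-s.
\end{equation}
This inequality is strict in the following cases:
\begin{enumerate}
\item[(S1)] if $w=1$, for at least one of $y=2s$ and $y=2s+1$;
\item[(S2)] if $w=2$, for every $y\ge2s$ and for every $y>s$ with $r_y=1$.
\end{enumerate}
Indeed, if $s\in A_i$, then $2s$ lies beyond $A_i$, where $d$ never equals $i$ twice in a row. The cases $s=0$ and $s=n-1$ are clear. If $B\subseteq Z_i$, then every $y$ in (S2) is at least $\max Z_i$, so $d(y)>i$.

\begin{lemma}[Packing lemma]\label{lPack}
There are $2r_c$-regular multigraphs $G_c$ on $[0,c-1]$, $c\in[1,n-1]$, which together have, between any two blocks and inside any block, no more edges than $2K_n$ has left edges there.
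\end{lemma}

\begin{proof}
We say that an edge is \textit{sent} by its larger end. In $G_c$, a vertex $x$ will send $2r_c$ edges if $x<c\le2x$, $r_c$ edges if $c=2x+1$, and none otherwise. This makes $cr_c$ edges, so $G_c$ is $2r_c$-regular provided no degree exceeds $2r_c$. The \textit{need} of a vertex $p<c$ in $G_c$ is $2r_c$ minus its current degree. We choose the smaller ends block by block, from left to right. On reaching the block $B=[s,s+w-1]$ we require that
\begin{equation}\label{eInv}
\text{the total need of each $p<s$ is at most }2(n-1-p-s)^+.
\end{equation}
For $s=0$ this is vacuous.

\smallskip
\textit{The rule.} The block $B$ sends $2wr_c$ edges in each $G_c$ with $s<c\le2s$, and $\sum_{y=2s}^{2s+2w-1}R(y)$ edges in all. By \eqref{eR}, (S1) and (S2), this total is at most $2s$ if $w=1$ and at most $4s+2$ if $w=2$.

If $w=2$, first let up to two of the edges sent by $s+1$ end at $s$: take $r_{2s+1}$ edges of $G_{2s+1}$, and then as many edges of $G_{2s+2}$ and $G_{2s+3}$ as the limit of two allows. If fewer than two are placed, then only $2R(2s)+2R(2s+1)\le4s$ edges remain. So in every case at most $2ws$ edges remain, and for $c>2s$ at most $2r_c$ of them belong to $G_c$.

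Call $p<s$ \textit{full} once it has received $2w$ edges from $B$. Take the remaining edges in increasing order of $c$, and \emph{attach each to the largest $p<s$ that is not full and has positive need in $G_c$.}

\smallskip
\textit{The rule never fails.} Suppose it fails at an edge of $G_c$, when $f$ vertices are full. Fewer than $2ws$ edges have been attached, so $f<s$. If $c>2s$, every $p<s$ began this step with need $2r_c$ in $G_c$, so any vertex that is not full would do.

Hence $c\le2s$. Before this step $G_c$ had $(2s-c)r_c$ edges, so its needs on $[0,s-1]$ added up to $2r_c(c-s)$. At least $2r_c(c-s-f)$ of this lay on vertices that are not full, and all of that has now been met. Counting the edges attached in this step, first in $G_c$ and then in all the graphs, we get
\[
2r_c(c-s-f)<2wr_c,\qquad 2wf+2r_c(c-s-f)^+<2wR(c).
\]
If $r_c\ge w$, the second inequality gives $R(c)>c-s$, contrary to \eqref{eR}. Otherwise $r_c=1$ and $w=2$, and the two inequalities give $R(c)>f\ge c-s-1$, contrary to (S2).

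\smallskip
\textit{There are enough left edges.} By the rule and \eqref{eInv}, a vertex $p<s$ receives at most
\begin{equation}\label{eCap}
2\min\{w,(n-1-p-s)^+\}
\end{equation}
edges from $B$. This is the number of left edges between $p$ and $B$. An edge is placed inside $B$ only if $r_c>0$ for some $c>2s$. Then $2s+1\le n-2$ by \eqref{eTail}, so both edges of $2K_n$ inside $B$ are left.

\smallskip
\textit{Condition \eqref{eInv} persists.} A vertex $p\in B$ now has no need in $G_c$ for $c\le p+s+w-1$, so \eqref{eTail} gives the required bound for it.

Let $p<s$ and $m=n-1-p-s$. We must show that the total need of $p$ is now at most $2(m-w)^+$. This is clear if $p$ is full or has no need left, so assume neither; then $m\ge1$. Consider the graphs $G_c$ in which $p$ still has positive need. They all have $c>s$, since the others are finished. Let $\rho\ge1$ be the sum of their $r_c$, and let $e<2w$ be the number of their edges just attached to $p$. The total need of $p$ is at most $2\rho-e$. By the rule, none of these graphs used a vertex smaller than $p$ in this step.

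Suppose $2s\le n-2$. The vertices of $[p,s-1]$ received fewer than $2w(s-p)$ edges, so the graphs with $c\le2s$ contribute at most $s-p-1$ to $\rho$. By \eqref{eTail} the others contribute at most $n-2-2s$. Hence $\rho\le m-2$, which suffices.

Suppose $2s>n-2$. Then all these graphs have $c\le2s$, and \eqref{eCap} applied to the vertices larger than $p$ gives
\[
2w\rho\le e+2\sum_{i=1}^{m-1}\min\{w,i\}.
\]
Hence $\rho\le m-1$, which suffices unless $w=2$ and $\rho=m-1$. In that case the inequality reads $4\rho\le e+4\rho-2$. So $e\ge2$ and $2\rho-e\le2(m-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tLin}]
By Lemma \ref{lUpper} it remains to prove $\delta(n)\le D(n)$. Doubling every edge turns split 1-factors of $K_{2n}$ into split 2-factors of $2K_{2n}$, so Lemmas \ref{lEquiv} and \ref{lLift} give Petrosyan's inequality $\delta(2n)\le\delta(n)+1$ \cite{P}. Since $D(2n)=D(n)+1$ and $\delta(1)=0$, we may assume that $n\ge3$ is odd.

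Let $k=D(n)$. Take a $k$-division from Lemma \ref{lDivision} and the multigraphs $G_c$ from Lemma \ref{lPack}. The map $x\mapsto n-1-x$ turns the division into another $k$-division, replaces $r_c$ by $r_{n-c}$, and exchanges left and right edges. So Lemma \ref{lPack} also gives $2r_c$-regular multigraphs $G'_c$ on $[c,n-1]$ that obey the same bounds with respect to right edges.

Now identify the two vertices of each pair, keeping all edges. No edge is both left and right, so all the $G_c$ and $G'_c$ fit edge-disjointly into the resulting quotient of $2K_n$. Give $G_c\cup G'_c$ the color $c$ and the unused edges the color $0$. Every color has even degree at every vertex, so Lemma \ref{lHalve} separates the pairs again, one at a time, and restores $2K_n$.

Each color $c$ with $r_c>0$ is now a $2r_c$-factor. It is split at $c$, because no pair straddles this cut. By Petersen's theorem, $2K_n$ has $\sum_cr_c=n-1-k$ edge-disjoint split 2-factors, and Lemma \ref{lLift} gives $\delta(n)\le k$.
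\end{proof}

\end{document}
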